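\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Co{\mathbb{C}}
\def\Op{\mathfrak{Op}}
\def\tOp{\widetilde{\mathfrak{Op}}{}}
\def\mm{\mathfrak{m}}
\def\CC{\mathfrak{C}}
\def\PP{\mathcal{P}}
\def\JJ{\mathcal{J}}
\def\FF{\mathbf{F}}
\def\OO{\mathscr{O}}
\def\Sch{\mathscr{S}}
\def\Ran{\operatorname{Ran}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The Peierls-Onsager substitution to any order\\ with field-independent hopping matrices}
\author{Claude}
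\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a periodic elliptic (pseudo)differential operator in a long-range magnetic field of size $\epsilon$. Its known tight-binding reductions get below the error $\OO(\epsilon)$ by letting the hopping matrices depend on the field. We show that this dependence is unnecessary. For every energy $E$ and every $N$ there is one periodic tight-binding model, independent of the field, whose plain Peierls substitution gives the spectrum below $E$ up to $\OO(\epsilon^{N+1})$ and the dynamics up to $\OO(|t|\epsilon^{N+1})$. This holds for constant fields, for slowly varying fields, and for fields with finitely many prescribed wave vectors which the lattice distinguishes. General fields contribute an explicit additional term, which cannot be omitted. No gap condition and no topological condition is imposed. The case $N=\infty$ is false: for generic periodic Schr\"odinger operators in dimension $d\geq3$, the least number of orbitals lies between two positive powers of $N$.
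\end{abstract}

\tableofcontents

\section{Introduction}

Computations for electrons in a crystal under a magnetic field are seldom done with the continuum Hamiltonian. One takes a tight-binding model and, following Peierls \cite{Pe}, multiplies each hopping amplitude by a phase. For a given Bloch band this rule produces only the first term of an expansion in the field \cite{Ko}. The following terms are physically relevant, see \cite{MO} and the recent numerical comparisons in \cite{Hof}. In this paper we ask how accurate the rule itself can be when the tight-binding model is chosen well, once and for all fields.

\subsection{Informal overview}

A periodic tight-binding model with $n$ orbitals on $\Gamma=\Z^d$ is a rapidly decaying sequence $\mm=(\mm_\gamma)_{\gamma\in\Gamma}$ of $n\times n$ matrices. Its Peierls-Onsager substitution in the field $B=dA$ is the operator on $\ell^2(\Gamma;\Co^n)$ given by
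\begin{equation}\label{F-PO}
\big(\tOp^A(\mm)f\big)(\alpha):=\sum_{\beta\in\Gamma}\Lambda^A(\alpha,\beta)\,\mm_{\alpha-\beta}\,f(\beta),
\qquad \Lambda^A(x,y):=\exp\Big(-i\int_{[x,y]}A\Big).
\end{equation}

Rigorous reductions to operators of this type go back to Helffer and Sj\"ostrand \cite{HS} and Nenciu \cite{Ne1}, who treated a band surrounded by spectral gaps in a constant field. Non-constant fields were included in \cite{CIP}. The Grushin method of \cite{GMS} needs no gap, and gives an effective operator depending on the spectral parameter. For locally isolated bands and slowly varying fields, expansions to all orders are obtained in \cite{PST,dNL,FT}; see also \cite{CPT} for discrete operators.

Our starting point is the main theorem of Cornean, Helffer and Purice \cite{CHP1}, developed further in \cite{CHP2}. It concerns an isolated Bloch family, whose range may overlap with other bands, and a field $\epsilon(B^\bullet+cB^\epsilon)$ with $B^\bullet$ constant and $B^\epsilon$ bounded with all its derivatives. In a window which the other bands do not reach, an operator $\tOp^A(\mm^\epsilon)$ describes the spectrum and the time evolution with the respective errors
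\begin{equation}\label{F-old}
C\epsilon(c+\epsilon)\qquad\text{and}\qquad C\big[\epsilon+(1+|t|)^4\epsilon(c+\epsilon)\big].
\end{equation}
The sequence $\mm^\epsilon$ is ``dressed'': it is recomputed for each value of $\epsilon B^\bullet$. With the zero-field sequence the error is of order $\epsilon$, which is also the spacing of the Landau levels. In the other works quoted above, too, accuracy beyond this order comes from field-dependent corrections of the symbol. We prove the following.
\begin{itemize}
\item The dressing can be dispensed with. One sequence $\mm$ serves for all weak fields, and the errors \eqref{F-old} become $C(c\epsilon+\epsilon^{N+1})$ and $C|t|(c\epsilon+\epsilon^{N+1})$, with $N$ prescribed.
\item The factor $c$ can be replaced by the local distance of the field to a prescribed finite-dimensional space of exponential polynomials. It is negligible for slowly varying fields, and vanishes for some rapidly varying ones. It cannot be dropped in general.
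\item The Bloch bands are arbitrary, and the window is any half-line $(-\infty,E)$.
\item The price is a larger number of orbitals than in \cite{CHP1}, growing polynomially with $N$. For $d\geq3$ such growth is unavoidable.
\end{itemize}

The construction has two steps. In Section \ref{S-red} we reduce the Hamiltonian to a matrix whose entries depend on the field. This uses gauge covariant perturbation theory \cite{Ne2}, and orbitals covering an energy window in the spirit of \cite{GMS,CGLM}. The main step, in Section \ref{S-bare}, removes this dependence. Each orbital is replaced by a superposition of its parallel transports along finitely many lattice paths. Hopping between two such copies encloses a flux, and fixed combinations of these Aharonov-Bohm phases can be made to reproduce the dressing. Two ideas are borrowed from other subjects. The superposition is enforced by a penalty term of Feynman-Kitaev type \cite{KSV}, and the use of loop variables to correct a lattice model is familiar from lattice gauge theory \cite{LW}. Section \ref{S-ev} concludes the proof, and Section \ref{S-lim} contains the negative results.

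\subsection{The basic framework}

Let $d\geq2$, $\Gamma=\Z^d$ with basis $e_1,\dots,e_d$, $\Gamma_*=2\pi\Z^d$ and $\jb{x}=(1+|x|^2)^{1/2}$. We write $\Sch(\R^d)$ for the Schwartz space and $\Sch(\Gamma)$ for the rapidly decaying sequences; both may be matrix valued. A sequence $\mm\in\Sch(\Gamma)$ is \emph{Hermitian} if $\mm_{-\gamma}=\mm_\gamma^*$, and then \eqref{F-PO} is self-adjoint. The spectral projections of $T$ are denoted by $E_J(T)$.

A \emph{field} is a smooth real closed $2$-form on $\R^d$, and $\tau_\alpha B:=B(\cdot+\alpha)$. Let $\FF$ be the Fr\'echet space of fields which are bounded with all their derivatives. Vector potentials are taken smooth, with all derivatives of polynomial growth. If $\Phi_B(x,y,z)$ is the flux of $B=dA$ through the oriented triangle with vertices $x,y,z$, then
\begin{equation}\label{F-Stokes}
\Lambda^A(x,y)\,\Lambda^A(y,z)=e^{-i\Phi_B(x,y,z)}\,\Lambda^A(x,z).
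\end{equation}

\subsection{The magnetic Weyl calculus}

Let $S^m$ be the space of smooth functions $F(x,\xi)$, $\Gamma$-periodic in $x$, with $|\partial_x^a\partial_\xi^{a'}F|\leq C_{a,a'}\jb{\xi}^{m-|a'|}$ for all $a,a'$. If $K_F$ is the distribution kernel of the Weyl quantization of $F$, the magnetic quantization $\Op^A(F)$ is the operator with kernel $\Lambda^AK_F$, see \cite{IMP1}. In particular $\Op^A(|\xi|^2+V)=(-i\nabla-A)^2+V$. The facts from this calculus that we use are stated in Appendix \ref{A-calc}.

\section{The problem}

\subsection{The unperturbed and the perturbed Hamiltonians}

\begin{hypothesis}\label{H-h}
For some $p>0$, the symbol $h\in S^p$ is real and satisfies $h(x,\xi)\geq C^{-1}\jb{\xi}^p$ for large $|\xi|$. The vector potential $A^\circ$ is $\Gamma$-periodic.
\end{hypothesis}

This is the class of \cite{CHP1}, without any assumption on the Bloch bands. The perturbing field is $B=dA=\epsilon b$, where $b$ ranges over a bounded set $\mathcal S\subset\FF$ and may depend on $\epsilon$. We put
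\[
\Op_A(F):=\Op^{A^\circ+A}(F),\qquad H^A:=\overline{\Op_A(h)}\quad\text{in }L^2(\R^d).
\]
Thus $H^0$ is the unperturbed periodic Hamiltonian. We fix $E\in\R$ and set $J:=(-\infty,E)$.

\subsection{The reference fields}

\begin{hypothesis}\label{H-Q}
$\nu\geq1$ is an integer, and $Q=-Q$ is a finite subset of $\R^d$ which contains $0$ and whose points are pairwise incongruent modulo $\Gamma_*$.
\end{hypothesis}

Let $\PP$ be the finite-dimensional space of fields $\sum_{q\in Q}e^{iq\cdot x}P_q(x)$, where the $P_q$ have polynomial coefficients of degree less than $\nu$. For $Q=\{0\}$ and $\nu=1$ these are the constant fields. Define
\[
\|b\|_s:=\max_{|a|\leq s}\,\sup_x\,\jb{x}^{-\nu}|\partial^ab(x)|,\qquad
\delta_s(b):=\sup_{\alpha\in\Gamma}\,\min_{P\in\PP}\|\tau_\alpha b-P\|_s .
\]
The number $\delta_s(b)$ is small when $b$ is close, near each site, to some element of $\PP$ which may depend on the site. The fields for which all the norms $\|\cdot\|_s$ are finite form a Fr\'echet space $\FF_\nu$ containing $\FF$ and $\PP$.

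\subsection{The main results}

Given a polynomial map $w=(w_1,\dots,w_n)$ from the constant fields to $\Sch(\R^d)^n$, and a constant field $B=dA$, we consider the coordinate map
\[
\CC^A_w:L^2(\R^d)\to\ell^2(\Gamma;\Co^n),\qquad
(\CC^A_wv)_j(\alpha):=\big(\Lambda^A(\cdot,\alpha)\,w_j(B)(\cdot-\alpha)\,,\,v\big)_{L^2}.
\]
Scalar products are antilinear in the first factor.

\begin{theorem}\label{T-main}
Assume Hypotheses \ref{H-h} and \ref{H-Q} and let $E\in\R$. There is a constant $C_0$ such that for every $N\geq1$ there exist integers $s$ and $n\leq C_0\binom{N+\dim\PP}{N}$, and a Hermitian sequence $\mm\in\Sch(\Gamma)$ of $n\times n$ matrices, with the following property. For every bounded set $\mathcal S\subset\FF$ there are $\epsilon_0,C>0$ such that, for $dA=\epsilon b$ with $b\in\mathcal S$, $\epsilon\in[0,\epsilon_0]$, and with
\begin{equation}\label{F-rho}
\rho:=C\big(\epsilon^{N+1}+\epsilon\,\delta_s(b)\big),
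\end{equation}
the following statements hold.
\begin{enumerate}
\item There are a self-adjoint operator $K^A$ with $\|K^A-\tOp^A(\mm)\|\leq\rho$ and a partial isometry $\CC^A:L^2(\R^d)\to\ell^2(\Gamma;\Co^n)$ which maps $\Ran E_J(H^A)$ unitarily onto $\Ran E_J(K^A)$ and intertwines $H^A$ and $K^A$ on these spaces.
\item The spectra satisfy
\begin{equation}\label{F-spec}
\begin{aligned}
\dist\big(\lambda,\sigma(\tOp^A(\mm))\big)&\leq\rho&&\text{for }\lambda\in J\cap\sigma(H^A),\\
\dist\big(\lambda,\sigma(H^A)\big)&\leq\rho&&\text{for }\lambda\in J\cap\sigma(\tOp^A(\mm)).
\end{aligned}
\end{equation}
\item For all $v\in\Ran E_J(H^A)$ and $t\in\R$,
\begin{equation}\label{F-dyn}
\big\|e^{-itH^A}v-(\CC^A)^*e^{-it\tOp^A(\mm)}\CC^Av\big\|\leq\rho\,|t|\,\|v\|.
\end{equation}
\item There is a polynomial map $w$ such that $\|\CC^A-\CC^A_w\|\leq C\epsilon^{N+1}$ whenever $b$ is constant.
\end{enumerate}
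\end{theorem}

The sequence $\mm$ depends neither on $\epsilon$ nor on $b$. One would like it to be independent of $N$ as well, or even to have $\rho=0$ for constant fields. The second theorem shows that this is impossible.

\begin{definition}\label{D-model}
A Hermitian sequence $\mm\in\Sch(\Gamma)$ is a \emph{model of order $N$ below $E$} if, for some polynomial map $w$, the operator $\CC^0_w$ maps $\Ran E_J(H^0)$ unitarily onto $\Ran E_J(\tOp^0(\mm))$ and
\[
\big\|\big(\tOp^A(\mm)\,\CC^A_w-\CC^A_wH^A\big)E_J(H^A)\big\|\leq C|B|^{N+1}
\]
for all small constant fields $B=dA$. We denote by $n(N,E)$ the least number of orbitals of such a model.
\end{definition}

\begin{theorem}\label{T-lower}
Let $d\geq3$ and $D:=d(d-1)/2$. There is a dense $G_\delta$ set of real potentials $V\in C^\infty(\R^d/\Gamma)$ for which $H^A=(-i\nabla-A)^2+V$ satisfies
\[
\binom{N+D-1}{D-1}^{1/2}\leq n(N,E)\leq C(V,E)\binom{N+D}{D}
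\]
for all $N\geq1$ and $E>\inf\sigma(H^0)$. In particular, no sequence is a model of every order.
\end{theorem}

For $d=3$ this gives $N/\sqrt2\leq n(N,E)\leq CN^3$. We do not determine the exact exponent, and we do not decide whether $n(N,E)$ is bounded in $N$ when $d=2$.

\subsection{Some particular cases}

\paragraph{The fields of \cite{CHP1}.} If $b=B^\bullet+cB^\epsilon$, then $\delta_s(b)\leq Cc$. The case $N=1$ already gives the bounds \eqref{F-old}, without dressing and with linear growth in time. For $c=0$ we get $\rho=C\epsilon^{N+1}$, and \eqref{F-dyn} is useful for $|t|\ll\epsilon^{-N-1}$ instead of $|t|\ll\epsilon^{-1/2}$.

\paragraph{Slowly varying fields.} Let $b(x)=b_0(\kappa x)$ with $b_0\in\FF$ and $\kappa\in[0,1]$. The Taylor polynomials of a closed form are closed, so $\delta_s(b)\leq C\kappa^\nu$. With $\nu=N$ we get $\rho\leq C\epsilon(\epsilon^N+\kappa^N)$. The scaling of \cite{PST} is $\kappa=\epsilon$.

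\paragraph{Rapidly varying fields.} If $b$ is a trigonometric polynomial with frequencies in $Q$, then $\delta_s(b)=0$. The term $c\epsilon$ disappears, although the field may oscillate on the scale of the lattice.

\medskip
The second term in \eqref{F-rho} and the incongruence in Hypothesis \ref{H-Q} are both needed, because the phases in \eqref{F-PO} do not detect every field.

\begin{proposition}\label{P-inv}
Let $h=|\xi|^2$, $A^\circ=\sin(2\pi x_1)\,dx_2$ and $A=\epsilon A^\circ$. If $E>\inf\sigma(H^0)$, no sequence $\mm$ satisfies \eqref{F-spec} with $\rho=o(\epsilon)$.
\end{proposition}

\section{The effective magnetic Hamiltonian for an energy window}\label{S-red}

In Sections \ref{S-red}--\ref{S-ev} the order $N$ is fixed and $B=dA=\epsilon b$. The symbol $\OO$ refers to the operator norm, uniformly for $b\in\mathcal S$ and $0\leq\epsilon\leq\epsilon_0(\mathcal S)$. We may assume that $\mathcal S$ is invariant under the $\tau_\alpha$, $\alpha\in\Gamma$.

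\subsection{Kernels depending locally on the field}

\begin{definition}
Let $X$ be $\R^d$ or $\Gamma$. A map $\psi:\FF\to\Sch(X)$ is \emph{expandable} if there are continuous $j$-linear maps $\psi_j:\FF_\nu^j\to\Sch(X)$, $0\leq j\leq N$, such that
\[
\epsilon^{-N-1}\Big(\psi(\epsilon b)-\sum_{j=0}^N\epsilon^j\psi_j(b,\dots,b)\Big)
\]
is bounded in $\Sch(X)$ for $0<\epsilon\leq1$ and $b$ in any bounded subset of $\FF$. We denote by $[\psi]^A$ the operator from $\ell^2(\Gamma)$ to $L^2(X)$, both possibly vector valued, with kernel
\[
\Lambda^A(x,\beta)\,\psi(\tau_\beta B)(x-\beta),\qquad (x,\beta)\in X\times\Gamma .
\]
A family $T^A$ is \emph{admissible} if $T^A=[\psi]^A+\OO(\epsilon^{N+1})$ for an expandable $\psi$ independent of $\mathcal S$.
\end{definition}

By Schur's test $[\psi]^A=\OO(1)$. For a constant map with value $\mm\in\Sch(\Gamma)$ we have $[\mm]^A=\tOp^A(\mm)$.

\begin{lemma}\label{L-prod}
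Let $\psi,\varphi$ be expandable on $X$, let $\mu$ be expandable on $\Gamma$, and let $F\in S^m$. Then $[\psi]^A[\mu]^A$, $([\psi]^A)^*[\varphi]^A$ and, for $X=\R^d$, $\Op_A(F)[\psi]^A$ are associated with the expandable maps whose values at $B$ are, respectively,
\begin{align}
x&\mapsto\sum_{\gamma\in\Gamma}e^{-i\Phi_B(x,\gamma,0)}\,\psi(\tau_\gamma B)(x-\gamma)\,\mu(B)(\gamma),\label{F-p1}\\
\gamma&\mapsto\int_Xe^{-i\Phi_B(\gamma,x,0)}\,\psi(\tau_\gamma B)(x-\gamma)^*\,\varphi(B)(x)\,dx,\label{F-p2}\\
x&\mapsto\int_{\R^d}e^{-i\Phi_B(x,y,0)}\,(\Lambda^{A^\circ}K_F)(x,y)\,\psi(B)(y)\,dy.\label{F-p3}
\end{align}
Each bound in the expansion of \eqref{F-p3} is proportional to a seminorm of $F$.
\end{lemma}

\begin{proof}
The formulas follow from \eqref{F-Stokes} and periodicity. The flux $\Phi_b(x,y,0)$ is linear in $b$, and each of its derivatives is bounded by $C\|b\|_s(\jb{x}\jb{y})^{\nu+2}$ for some $s$. Hence the Taylor coefficients of $e^{-i\epsilon\Phi_b}$ in $\epsilon$, and the remainder divided by $\epsilon^{N+1}$, have polynomially bounded derivatives. Moreover $\|\tau_\gamma b\|_s\leq C\jb{\gamma}^\nu\|b\|_s$, with an exponent independent of $s$. In \eqref{F-p1} and \eqref{F-p2} these polynomial factors are absorbed by the rapid decay of the two other factors.

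For \eqref{F-p3} it is enough to know that, when $\theta$ has polynomially bounded derivatives,
\[
u\mapsto\iint e^{i(x-y)\cdot\xi}\,F\big(\tfrac{x+y}2,\xi\big)\,\theta(x,y)\,u(y)\,dy\,d\xi
\]
is continuous on $\Sch(\R^d)$, with bounds linear in $F$ and in $\theta$. To estimate a derivative in $x$, integrate by parts in $y$ until the integral in $\xi$ converges. Then integrate by parts in $\xi$. This gains any power of $\jb{x-y}^{-1}$ and puts no further derivative on $\theta$.
\end{proof}

Since $H^A$ is closed, the range of $[\psi]^A$ lies in its domain when $X=\R^d$.

\begin{lemma}\label{L-fc}
Let $f\in C_c^\infty(\R)$ and write $f(H^0)=\Op_0(f^\circ)$. Then $f(H^A)=\Op_A(f^\circ)+\OO(\epsilon)$, and $f(H^A)T^A$ is admissible whenever $T^A$ is. If $E_0<\inf\sigma(H^0)$, then $H^A\geq E_0$ for small $\epsilon$.
\end{lemma}

\begin{proof}
Let $r_z$ be the symbol of $(H^0-z)^{-1}$, and put $R_z:=\Op_A(r_z)$ and $Z_z:=1-(H^A-z)R_z$. By Appendix \ref{A-calc}, for $z$ in a bounded set we have
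\[
\|R_z\|\leq C\dist(z,\sigma(H^0))^{-L},\qquad \|Z_z\|\leq C\epsilon\,\dist(z,\sigma(H^0))^{-L}.
\]
So $H^A-z$ is surjective for small $\epsilon$ and $z$ in a compact subset of $(-\infty,E_0]$. Together with the uniform lower bound on $H^A$, this gives the last assertion. For non-real $z$,
\[
(H^A-z)^{-1}=\sum_{j=0}^NR_zZ_z^j+(H^A-z)^{-1}Z_z^{N+1}.
\]
Insert this in the Helffer-Sj\"ostrand formula \eqref{F-HS}. The last term contributes $\OO(\epsilon^{N+1})$, the term $j=0$ contributes $\Op_A(f^\circ)$, and the others contribute $\OO(\epsilon)$. By Lemma \ref{L-prod}, $R_zZ_z^j[\psi]^A$ is associated with an expandable map whose bounds are polynomial in $|\operatorname{Im}z|^{-1}$. The integral of this map is therefore expandable.
\end{proof}

\subsection{Reduction to a matrix with field-dependent entries}

\begin{lemma}\label{L-zero}
For $\chi\in C_c^\infty(\R)$ there is a row $\psi\in\Sch(\R^d)^{n_0}$, for some $n_0$, such that $[\psi]^0$ is an isometry whose range contains $\Ran\chi(H^0)$.
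\end{lemma}

\begin{proof}
Take $\chi_1\in C_c^\infty(\R)$ equal to $1$ on $\supp\chi$. We use the Bloch-Floquet transform $v\mapsto\sum_\gamma e^{-ik\cdot\gamma}v(\cdot+\gamma)\in L^2(\mathcal E)$, with $\mathcal E=(0,1)^d$. The kernel of $\chi_1(H^0)$ is smooth and decays rapidly off the diagonal, so its fibres $K(k)$ are compact, and smooth and periodic in $k$. Choose an orthonormal basis $\varphi_j\in C_c^\infty(\mathcal E)$ of $L^2(\mathcal E)$, and let $\pi$ project onto the span of its first $n_0$ vectors. For $n_0$ large, $Z(k):=(1-\pi)K(k)$ has norm at most $1/2$ for all $k$.

The vectors $v_j(k):=(1-Z(k))^{-1}\varphi_j$, $j\leq n_0$, are linearly independent, smooth and periodic. Their span contains $\ker(1-K(k))$, since $K(k)u=u$ implies $(1-Z(k))u=\pi u$. Their inverse transforms have rapidly decaying local $L^2$ norms. They belong to $\Sch(\R^d)$, because $v_j=\varphi_j+Kv_j-\pi Kv_j$ and both $K$ and $\pi$ come from smooth kernels with rapid off-diagonal decay. Multiplying the row $(v_j(k))_j$ by the inverse square root of its Gram matrix gives the transform of $\psi$.
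\end{proof}

\begin{proposition}\label{P-dressed}
There are an integer $n_0$ independent of $N$, admissible isometries $W^A:\ell^2(\Gamma;\Co^{n_0})\to L^2(\R^d)$ and admissible self-adjoint operators $M^A$ on $\ell^2(\Gamma;\Co^{n_0})$, such that $W^A$ maps $\Ran E_J(M^A)$ onto $\Ran E_J(H^A)$ and intertwines $M^A$ and $H^A$ on these spaces.
\end{proposition}

\begin{proof}
Fix $E_0<\min\{E,\inf\sigma(H^0)\}$. Choose real $f,\chi\in C_c^\infty(\R)$ with $f(\lambda)=E+1-\lambda$ on $[E_0,E]$, $f\leq1$ on $[E,\infty)$, and $\chi=1$ on $\supp f$. Let $\psi$ be given by Lemma \ref{L-zero}, and put $W_0:=[\psi]^A$.

If $T$ is admissible and $T^*T=1+\OO(\epsilon)$, then $T(T^*T)^{-1/2}$ is an admissible isometry with the same range. This follows from Lemma \ref{L-prod} and the binomial series truncated at order $N$. By \eqref{F-p2} it applies to $W_0$; call the resulting isometry $W_1$.

With $\varphi:=\chi(H^0)\psi$, the kernel of $\chi(H^0)$ is $\sum_\beta\psi(x-\beta)\varphi(y-\beta)^*$. Since $|\Phi_B(x,\beta,y)|\leq C\epsilon|x-\beta||y-\beta|$, Lemma \ref{L-fc} and Schur's test give $\chi(H^A)=W_0([\varphi]^A)^*+\OO(\epsilon)$. Therefore
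\[
Z:=(1-W_1W_1^*)\,\chi(H^A)=\OO(\epsilon).
\]
By Lemmas \ref{L-prod} and \ref{L-fc}, left multiplication by $Z$ preserves admissibility. The Neumann series then shows that $W_2:=(1-Z)^{-1}W_1$ is admissible, and so is the isometry $W^A:=W_2(W_2^*W_2)^{-1/2}$.

If $\chi(H^A)u=u$, then $(1-Z)u=W_1W_1^*u$, so $u\in\Ran W^A$. Hence $\Ran f(H^A)\subset\Ran W^A$. The admissible family $M^A:=E+1-(W^A)^*f(H^A)W^A$ thus satisfies
\[
f(H^A)=W^A(E+1-M^A)(W^A)^* .
\]
Since $H^A\geq E_0$, we have $E_{(1,\infty)}(f(H^A))=E_J(H^A)$, and $f(H^A)=E+1-H^A$ on the range of this projection. The conclusion follows.
\end{proof}

\section{Magnetic matrices with field-independent hopping}\label{S-bare}

This section is devoted to the following statement, which concerns lattice operators only.

\begin{proposition}\label{P-bare}
Let $M^A$ be an admissible family of self-adjoint operators on $\ell^2(\Gamma;\Co^{n_0})$. There are integers $s$ and $n\leq C(\PP)\,n_0\binom{N+\dim\PP}{N}$, a Hermitian sequence $\mm\in\Sch(\Gamma)$, and isometries $U^A:\ell^2(\Gamma;\Co^{n_0})\to\ell^2(\Gamma;\Co^n)$ with $(U^A)^*$ admissible, such that
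\begin{gather}
\tOp^A(\mm)\,U^A-U^AM^A=\OO\big(\epsilon^{N+1}+\epsilon\,\delta_s(b)\big),\label{F-int}\\
\big(f,\tOp^A(\mm)f\big)\geq(E+1)\|f\|^2\qquad\text{for }f\perp\Ran U^A.\label{F-high}
\end{gather}
\end{proposition}

We call a quantity depending on $\gamma\in\Gamma$ \emph{tempered} if its norm is at most $C\jb{\gamma}^C$ for some $C$.

\subsection{Fluxes through long quadrilaterals}

Given a field $P$, let $I(x,y)$ be the integral along $[x,y]$ of one of its potentials. For $\gamma,r,r'\in\Gamma$ put
\[
\square^\gamma_{rr'}(P):=I(r',\gamma+r)-I(0,\gamma+r)-I(r',\gamma)+I(0,\gamma).
\]
This is the flux of $P$ through the quadrilateral with vertices $0,\gamma,r',\gamma+r$. It vanishes if $r=0$ or $r'=0$. For fixed $r,r'$ it is a tempered element of the dual space $\PP^*$.

\begin{lemma}\label{L-quad}
There are a finite set $R\subset\Gamma$ containing $0$ and a constant $C$ such that
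\[
|P|\leq C\jb{\gamma}^C\max_{r,r'\in R}|\square^\gamma_{rr'}(P)|\qquad\text{for all }P\in\PP,\ \gamma\in\Gamma .
\]
\end{lemma}

\begin{proof}
We complexify $\PP$. Let $|P|_{\gamma,L}$ be the above maximum for the cube $R_L:=\{r\in\Gamma:|r|_\infty\leq L\}$. We have
\[
\square^\gamma_{rr'}(\tau_\alpha P)=\big(\square^\gamma_{r+\alpha,r'+\alpha}-\square^\gamma_{r+\alpha,\alpha}-\square^\gamma_{\alpha,r'+\alpha}+\square^\gamma_{\alpha,\alpha}\big)(P).
\]
So, for every linear combination $T$ of lattice translations and every $L$, there are $C$ and $L'$ with
\begin{equation}\label{F-transl}
|TP|_{\gamma,L}\leq C|P|_{\gamma,L'} .
\end{equation}
Let $\PP_{q,j}$ consist of the elements $e^{iq\cdot x}P_q$ with $\deg P_q\leq j$. By Hypothesis \ref{H-Q}, the spaces $\PP_{q,\nu-1}$ are the joint generalized eigenspaces of the $\tau_\alpha$ for distinct characters. The projections onto them are therefore linear combinations of translations. By \eqref{F-transl} it suffices to prove the estimate on each $\PP_{q,j}$, which we do by induction on $j$.

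For constant $P$ we have $\square^\gamma_{rr'}(P)=\Phi_P(r',r,0)$, so $R=\{0,e_1,\dots,e_d\}$ is enough. Now let $P\in\PP_{q,0}$ with $q\neq0$, so that $q\notin\Gamma_*$. It has a potential $e^{iq\cdot x}a\cdot dx$ with $a\in\Co^d$ and $a\cdot q=0$. Then
\[
I(x,y)=e^{iq\cdot x}I(0,y-x),\qquad i(q\cdot z)\,I(0,z)=(a\cdot z)(e^{iq\cdot z}-1).
\]
Put $u(r):=I(0,\gamma+r)$ and $(D_lu)(r):=e^{iq_l}u(r-e_l)-u(r)$, so that $\square^\gamma_{r,e_l}(P)=D_lu(r)-D_lu(0)$.

Suppose that a function $v$ on $R_{L+1}$, $L\geq1$, has each $D_lv$ equal to a constant $c_l$ on $R_L$. Since the $D_l$ commute, $(e^{iq_l}-1)c_{l'}=(e^{iq_{l'}}-1)c_l$. As $q\notin\Gamma_*$, it follows that $c_l=(e^{iq_l}-1)c$ for some $c$, and then $v=c+c'e^{iq\cdot r}$ on $R_L$. This describes the kernel of a linear map between finite-dimensional spaces which does not depend on $\gamma$. Hence there are $c,c'\in\Co$ with $|u(r)-c-c'e^{iq\cdot r}|\leq C|P|_{\gamma,L}$ on $R_L$. Multiplying by $iq\cdot(\gamma+r)$ we get, on $R_L$,
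\[
\big|a\cdot(\gamma+r)\,(e^{iq\cdot\gamma}e^{iq\cdot r}-1)-iq\cdot(\gamma+r)\,(c+c'e^{iq\cdot r})\big|\leq C\jb{\gamma}|P|_{\gamma,L}.
\]
For $L$ large, the functions $1$, $r_l$, $e^{iq\cdot r}$, $r_le^{iq\cdot r}$ are linearly independent on $R_L$. The coefficients of the $r_l$ give $|a+icq|\leq C\jb{\gamma}|P|_{\gamma,L}$. Since $a$ is orthogonal to $q$, the same bound holds for $|a|$. This settles $j=0$.

The maps $\Delta_l:=e^{-iq_l}\tau_{e_l}-1$ send $\PP_{q,j}$ to $\PP_{q,j-1}$, and their joint kernel is $\PP_{q,0}$. So each $P\in\PP_{q,j}$ is a sum $P_0+P'$ with $P_0\in\PP_{q,0}$ and $|P'|\leq C\max_l|\Delta_lP|$. The induction hypothesis and \eqref{F-transl} give $|P'|\leq C\jb{\gamma}^C|P|_{\gamma,L'}$. Finally, the case $j=0$ gives
\[
|P_0|\leq C\jb{\gamma}|P_0|_{\gamma,L}\leq C\jb{\gamma}\big(|P|_{\gamma,L}+C\jb{\gamma}^C|P'|\big).\qedhere
\]
\end{proof}

By duality, each fixed element of $\PP^*$ is a linear combination of the $\square^\gamma_{rr'}$, $r,r'\in R\setminus\{0\}$, with tempered coefficients.

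\subsection{A tree of lattice paths}

A \emph{word} is a finite sequence $\omega=(\gamma_1,\dots,\gamma_l)$ in $\Gamma$, possibly empty. We also view it as the broken line starting at $0$ with these steps, which ends at $r_\omega:=\sum_j\gamma_j$. Define the unitary operators
\[
(S_\gamma f)(\alpha):=\Lambda^A(\alpha,\alpha-\gamma)f(\alpha-\gamma),\qquad S_\omega:=S_{\gamma_l}\cdots S_{\gamma_1}.
\]
Then $\tOp^A(\mm)=\sum_\gamma\mm_\gamma S_\gamma$ and $S_\gamma^*=S_{-\gamma}$. If $\mathbf 1_\beta$ is the indicator function of the site $\beta$, we have $S_\omega\mathbf 1_\beta=\exp(i\int_{\beta+\omega}A)\mathbf 1_{\beta+r_\omega}$. It follows that
\begin{equation}\label{F-loop}
S_\omega^*\,S_{\gamma+r_\omega-r_{\omega'}}\,S_{\omega'}\mathbf 1_\beta=e^{i\phi^\gamma_{\omega\omega'}(\tau_\beta B)}\,S_\gamma\mathbf 1_\beta,
\end{equation}
where
\[
\phi^\gamma_{\omega\omega'}(B):=\int_{\omega'}A+\int_{[r_{\omega'},\gamma+r_\omega]}A-\int_{\gamma+\omega}A-\int_{[0,\gamma]}A
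\]
is the flux through a closed polygon. It is a linear form in $B$, tempered with respect to $\|\cdot\|_0$.

Let $\JJ$ be the algebra of complex polynomials on $\PP$ modulo terms of degree greater than $N$. For $z\in\PP^*$, the exponential $e^{iz}$ is a unit of $\JJ$. We use the same letter for a closed word and for the flux through it. By Lemma \ref{L-quad} with $\gamma=0$, there are closed words $t_1,\dots,t_{\dim\PP}$ of three letters whose fluxes form a basis of $\PP^*$. Let $\Theta$ be the set of concatenations $t_1^{a_1}t_2^{a_2}\cdots$ with $a_j\geq0$ and $\sum_ja_j\leq N$. The functions $e^{it_j}-1$ are local coordinates at the origin of the complexification of $\PP$. Therefore
\begin{equation}\label{F-basis}
\{e^{i\theta}\}_{\theta\in\Theta}\text{ is a basis of }\JJ,\qquad |\Theta|=\binom{N+\dim\PP}{N}.
\end{equation}
The \emph{main word} $(\theta,r)$ is the word $\theta\in\Theta$ followed by the letter $r\in R$. Let $\Omega$ be the set of all initial segments of main words. It is a tree, in which each non-empty word is joined to the word obtained by deleting its last letter. We have $|\Omega|\leq(|R|+3)|\Theta|$.

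\subsection{Prescribing row and column sums}

\begin{lemma}\label{L-sums}
For each $\gamma\in\Gamma$ there is a tempered linear map $\JJ\ni F\mapsto(c_{\omega\omega'})\in\Co^{\Omega\times\Omega}$ such that, in $\JJ$,
\[
\sum_{\omega'\in\Omega}c_{\omega\omega'}\,e^{i\phi^\gamma_{\omega\omega'}}=F\quad\text{for every }\omega,\qquad
\sum_{\omega\in\Omega}c_{\omega\omega'}\,e^{i\phi^\gamma_{\omega\omega'}}=F\quad\text{for every }\omega'.
\]
\end{lemma}

\begin{proof}
Let $\phi^\gamma_{rr'}$ correspond to the one-letter words $r$ and $r'$. From the definitions,
\[
\phi^\gamma_{(\theta,r)(\theta',r')}=\big(\phi^\gamma_{r0}-\theta\circ\tau_\gamma\big)+\big(\phi^\gamma_{0r'}+\theta'\big)+\square^\gamma_{rr'} .
\]
We write the corresponding factorization of the exponential as $f_{\theta,r}\,g_{\theta',r'}\,\varpi_{rr'}$, where $\varpi_{rr'}=e^{i\square^\gamma_{rr'}}$. The map $P\mapsto-\tau_\gamma P$ is an automorphism of $\PP$, tempered together with its inverse. By \eqref{F-basis}, for each $r$ the families $(f_{\theta,r})_\theta$ and $(g_{\theta,r})_\theta$ are bases of $\JJ$ made of units. These units, their inverses and the coordinate maps of these bases are tempered.

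\emph{Step 1: the words which are not main.} For such a word $\omega$, the elements $\exp(i\phi^\gamma_{\omega,(\theta',0)})$, $\theta'\in\Theta$, are the products of the $e^{i\theta'}$ with one unit. They form a basis. We give the row $\omega$ the sum $F$ by using the columns $(\theta',0)$ alone. In the same way we give each column which is not main the sum $F$ by using the rows $(\theta,0)$ alone. It remains to fill the block of main words so that it has certain row sums $x_{\theta,r}$ and column sums $y_{\theta',r'}$. Equally many rows and columns have been treated, so $\sum x_{\theta,r}=\sum y_{\theta',r'}$.

\emph{Step 2: the main block.} Encode the unknowns, bijectively, by the elements
\[
K_{rr'}:=\sum_{\theta,\theta'}c_{(\theta,r)(\theta',r')}\;f_{\theta,r}\otimes g_{\theta',r'}\in\JJ\otimes\JJ .
\]
Put $X_r:=\sum_\theta f_{\theta,r}\otimes f_{\theta,r}^{-1}x_{\theta,r}$ and $Y_{r'}:=\sum_{\theta'}g_{\theta',r'}^{-1}y_{\theta',r'}\otimes g_{\theta',r'}$. The conditions on the rows and on the columns are equivalent to
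\begin{equation}\label{F-K}
\sum_{r'}(1\otimes\varpi_{rr'})K_{rr'}=X_r\quad(r\in R),\qquad
\sum_{r}(\varpi_{rr'}\otimes1)K_{rr'}=Y_{r'}\quad(r'\in R).
\end{equation}
We first solve the difference of the sums of these two sets of equations. Since $\varpi_{r0}=\varpi_{0r'}=1$, it reads
\begin{equation}\label{F-comp}
\sum_{r,r'\neq0}\big(1\otimes\varpi_{rr'}-\varpi_{rr'}\otimes1\big)K_{rr'}=\sum_rX_r-\sum_{r'}Y_{r'} .
\end{equation}
The multiplication map $\JJ\otimes\JJ\to\JJ$ sends the right-hand side to $\sum x_{\theta,r}-\sum y_{\theta',r'}=0$. Its kernel is the ideal generated by the elements $z^\Delta:=1\otimes z-z\otimes1$, with $z$ in a fixed basis of $\PP^*$. By Lemma \ref{L-quad}, these are combinations of the $(\square^\gamma_{rr'})^\Delta$ with tempered coefficients. Finally, for any $z\in\PP^*$,
\[
z^\Delta=(e^{-iz}\otimes1)\,\eta(z^\Delta)\,\big(1\otimes e^{iz}-e^{iz}\otimes1\big),\qquad\eta(t):=\frac{t}{e^{it}-1}.
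\]
Here $\eta(z^\Delta)$ is a polynomial in $z^\Delta$ of degree at most $2N$, by nilpotency. Taking $z=\square^\gamma_{rr'}$, we see that \eqref{F-comp} has a solution given by a tempered linear map.

Now determine $K_{r0}$, $r\neq0$, from the first set of equations in \eqref{F-K}, and $K_{0r'}$, $r'\neq0$, from the second set. Then determine $K_{00}$ from the first equation with $r=0$. The one remaining equation, the second with $r'=0$, follows from the others and \eqref{F-comp}. All the steps are linear and tempered.
\end{proof}

\subsection{End of the proof of Proposition \ref{P-bare}}

Write $M^A=[\mu]^A+\OO(\epsilon^{N+1})$ with $\mu$ expandable. The matrices $P\mapsto\sum_{j\leq N}\mu_j(P,\dots,P)(\gamma)$ have entries in $\JJ$ which decay rapidly in $\gamma$. Applying Lemma \ref{L-sums} to each entry gives rapidly decaying $n_0\times n_0$ matrices $c^\gamma_{\omega\omega'}$. Let $n:=n_0|\Omega|$ and identify $\ell^2(\Gamma;\Co^n)$ with $\bigoplus_{\omega\in\Omega}\ell^2(\Gamma;\Co^{n_0})$. Define
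\[
U^Af:=|\Omega|^{-1/2}\,(S_\omega f)_{\omega\in\Omega},\qquad
T^A_{\omega\omega'}:=\sum_{\gamma\in\Gamma}c^\gamma_{\omega\omega'}\,S_{\gamma+r_\omega-r_{\omega'}} .
\]
Then $U^A$ is an isometry, and $(U^A)^*$ is admissible by Lemma \ref{L-prod}. The operator $T^A$ has the form \eqref{F-PO} with a field-independent sequence. In particular $\|T^A\|\leq C_T$ for all $A$.

By \eqref{F-loop}, for each $\omega$ we have $\sum_{\omega'}S_\omega^*T^A_{\omega\omega'}S_{\omega'}-[\mu]^A=[\vartheta]^A$, where
\[
\vartheta(B)(\gamma):=\sum_{\omega'}c^\gamma_{\omega\omega'}\,e^{i\phi^\gamma_{\omega\omega'}(B)}-\mu(B)(\gamma).
\]
The map $\vartheta$ is expandable. By the choice of the $c^\gamma_{\omega\omega'}$, we have $\vartheta_0=0$ and $\vartheta_j(P,\dots,P)=0$ for $P\in\PP$ and $j\leq N$. Choose $s$ so that the finitely many multilinear maps involved are continuous from $\|\cdot\|_s$ to the norm $\sup_\gamma\jb{\gamma}^{d+1}|\cdot|$. For each $\beta$ there is $P\in\PP$ with $\|\tau_\beta b-P\|_s\leq\delta_s(b)\leq C$. Replacing the arguments $\tau_\beta b$ by $P$ one at a time, we obtain
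\[
|\vartheta(\tau_\beta B)(\gamma)|\leq C\jb{\gamma}^{-d-1}\rho_0,\qquad\rho_0:=\epsilon^{N+1}+\epsilon\,\delta_s(b).
\]
Schur's test gives $T^AU^A-U^AM^A=\OO(\rho_0)$. In the same way the column sums give $(U^A)^*T^A-M^A(U^A)^*=\OO(\rho_0)$. Since $M^A$ is self-adjoint, we conclude that $\frac12(T^A+(T^A)^*)U^A-U^AM^A=\OO(\rho_0)$.

It remains to move the orthogonal complement of $\Ran U^A$ to high energies. Let $\mathfrak L^A$ be the operator with the quadratic form
\[
\sum\|f_\omega-S_\gamma f_{\omega'}\|^2,
\]
where the sum is over the non-empty $\omega\in\Omega$, written as a word $\omega'$ followed by a letter $\gamma$. Its diagonal blocks are constants, and its other non-zero blocks are of the type $-S_{\pm\gamma}$. So $\mathfrak L^A$ also has the form \eqref{F-PO} with a field-independent sequence. The substitution $f_\omega=S_\omega g_\omega$ turns it into the graph Laplacian of the tree $\Omega$. Hence, for every $A$,
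\[
\mathfrak L^AU^A=0,\qquad\mathfrak L^A\geq c_\Omega\big(1-U^A(U^A)^*\big),
\]
where $c_\Omega>0$ is the spectral gap of that Laplacian. The sequence $\mm$ defined by
\[
\tOp^A(\mm)=\tfrac12\big(T^A+(T^A)^*\big)+c_\Omega^{-1}\big(|E|+1+C_T\big)\mathfrak L^A
\]
satisfies \eqref{F-int} and \eqref{F-high}.\qed

\section{The effective spectrum and time evolution}\label{S-ev}

\begin{proof}[Proof of Theorem \ref{T-main}]
Take $W$ and $M$ from Proposition \ref{P-dressed}, and then $\mm$ and $U$ from Proposition \ref{P-bare}; we omit the superscript $A$. Put $\widetilde M:=\tOp^A(\mm)$, $\Pi:=1-UU^*$ and
\[
K:=UMU^*+\Pi\widetilde M\Pi,\qquad\CC:=UW^* .
\]
With $Y:=\widetilde MU-UM$ we have $\widetilde M-K=YU^*+UY^*\Pi$. So $\|\widetilde M-K\|\leq\rho$ by \eqref{F-int}. By \eqref{F-high}, $E_J(K)=UE_J(M)U^*$, and the first statement follows from Proposition \ref{P-dressed}.

Since $J$ is open, $J\cap\sigma(H^A)=J\cap\sigma(K)$, which gives \eqref{F-spec}. For $v\in\Ran E_J(H^A)$ we have $e^{-itH^A}v=\CC^*e^{-itK}\CC v$. Duhamel's formula gives $\|e^{-itK}-e^{-it\widetilde M}\|\leq\rho|t|$, and \eqref{F-dyn} follows. Finally, $\CC^*=WU^*$ is admissible. The Taylor polynomial of its expandable map, restricted to constant fields, is the required $w$.
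\end{proof}

\begin{remark}
Suppose that the orbitals may be placed at different points of the unit cell, the phases being computed between these points. Then the first three statements hold for every finite set $Q=-Q$ containing $0$. Indeed, for a large integer $L$ the points of $Q$ are incongruent modulo $L\Gamma_*$, so Lemma \ref{L-quad} holds with $R\subset L^{-1}\Gamma$. One then uses words with letters in $L^{-1}\Gamma$, and lets the component $f_\omega$ live on $\Gamma+r_\omega$. The rest of the proof is unchanged.
\end{remark}

\section{The limits of the substitution}\label{S-lim}

\subsection{A field which the lattice does not detect}

\begin{proof}[Proof of Proposition \ref{P-inv}]
The integral of $A^\circ$ along any segment joining two points of $\Gamma$ vanishes. So $\tOp^A(\mm)$ does not depend on $\epsilon$. On the other hand, a partial Fourier transform gives $\inf\sigma(H^A)=e\big((1+\epsilon)^2\big)$, where
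\[
e(t):=\min\Big\{\int_0^1\big(|u'|^2+t(\kappa-\sin2\pi x)^2|u|^2\big)dx\ :\ |\kappa|\leq1,\ u\in H^1(\R/\Z),\ \|u\|_{L^2}=1\Big\}.
\]
The function $e$ is concave. Testing with a minimizer for $t=4$ shows that $e(1)<e(4)$. Hence $\inf\sigma(H^A)$ is continuous in $\epsilon$ and exceeds $\inf\sigma(H^0)$ by at least a positive multiple of $\epsilon$, for $\epsilon\leq1$. But \eqref{F-spec} with $\rho=o(\epsilon)$ would make it constant up to $o(\epsilon)$.
\end{proof}

\subsection{The formal symbol of the lowest band}

From now on $H^A=(-i\nabla-A)^2+V$ with $V=\sum_{g\in\Gamma_*}V_ge^{ig\cdot x}$, and $B$ is constant. We view $B$ as an antisymmetric bilinear form, so that $\Phi_B(x,y,0)=B(x,y)/2$. The upper bound in Theorem \ref{T-lower} follows from statements 1 and 4 of Theorem \ref{T-main}, with $Q=\{0\}$ and $\nu=1$. For the lower bound, we show that a model with few orbitals forces the dressed symbol of the lowest band to satisfy an algebraic differential equation. We then show that for generic $V$ this equation fails.

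A \emph{formal function} is a polynomial in $B$ whose coefficients are smooth functions of $k$, terms of degree greater than $N$ being discarded. We write $f^{(j)}$ for the part of degree $j$. Formal functions carry the associative Moyal product
\[
(f\sharp g)(k):=\exp\big(\tfrac i2B(\nabla_k,\nabla_{k'})\big)f(k)g(k')\big|_{k'=k}.
\]
Put $\hat\psi(k)=\int e^{-ik\cdot x}\psi(x)dx$ and $\hat\mu(k)=\sum_\gamma e^{-ik\cdot\gamma}\mu(\gamma)$. Expand the phases in \eqref{F-p1}--\eqref{F-p3}, using $B(x,y)=B(x-y,y)$, Poisson's formula for \eqref{F-p2}, and $F=|\xi|^2+V$ in \eqref{F-p3}. The Fourier transforms of the three Taylor polynomials are
\begin{equation}\label{F-Moyal}
\hat\psi\sharp\hat\mu,\qquad\sum_{G\in\Gamma_*}(\hat\psi^*\sharp\hat\varphi)(\cdot+G),\qquad|k|^2\sharp\hat\psi+\sum_gV_g\,\hat\psi(\cdot-g).
\end{equation}

We look for formal functions $\lambda$ and $u=(u_G)_{G\in\Gamma_*}$ such that
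\begin{equation}\label{F-formal}
|k+G|^2\sharp u_G+\sum_gV_g\,u_{G-g}=u_G\sharp\lambda\quad(G\in\Gamma_*),\qquad u_0=1.
\end{equation}
In degree zero this is the eigenvalue equation for the fibre $\hat H(k)=(-i\nabla+k)^2+V$. The lowest eigenvalue of $\hat H(0)$ is simple, with a positive eigenfunction. So on a ball $O$ around $k=0$ we may take for $(\lambda^{(0)},u^{(0)})$ the lowest eigenpair. In degree $j$, \eqref{F-formal} prescribes $(\hat H(k)-\lambda^{(0)})u^{(j)}-\lambda^{(j)}u^{(0)}$ in terms of lower degrees, and has a unique solution with $u_0^{(j)}=0$.

This defines $\lambda=\lambda[V]$. By analytic perturbation theory it is holomorphic in $(k,V)$ in a neighbourhood, in $\Co^d\times L^\infty$, of each point $(0,V)$ with $V$ real. By elliptic regularity the $u_G$ and their derivatives decay rapidly in $G$.

\begin{lemma}\label{L-id}
Let $\mm$ be a model of order $N$ below $E>\inf\sigma(H^0)$, with $n$ orbitals. If $O$ is small enough, there is a $\Co^n$-valued formal function $y$ on $O$ with $\hat\mm\sharp y=y\sharp\lambda$. For almost every $k\in O$, $y^{(0)}(k)\neq0$ and $\lambda^{(0)}(k)$ is a simple eigenvalue of $\hat\mm(k)$.
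\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to $\OO(|B|^{N+1})$. For $O$ small, there is a scalar sequence $l\in\Sch(\Gamma)$ with $\hat l$ real, $\hat l=\lambda^{(0)}$ on $O$, and $\max\hat l<E''<E'<E$ for some $E',E''$. Writing $E''-\hat l$ as a square and using \eqref{F-Moyal}, we get $L:=\tOp^A(l)\leq E'$ for small $B$.

Let $\zeta$ be a formal function with compact support in $O$. Define $\psi_\zeta$ by $\hat\psi_\zeta(k+G)=(u_G\sharp\zeta)(k)$ for $k\in O$, and $\hat\psi_\zeta=0$ outside $O+\Gamma_*$. Put $X_\zeta:=[\psi_\zeta]^A$ and $Y_\zeta:=(1-E_J(H^A))X_\zeta$. By \eqref{F-Moyal} and \eqref{F-formal}, $H^AX_\zeta\equiv X_{\lambda\sharp\zeta}$ and $X_\zeta L\equiv X_{\zeta\sharp\hat l}$. Thus
\[
H^AY_\zeta-Y_\zeta L\equiv Y_{\zeta'},\qquad\zeta':=\lambda\sharp\zeta-\zeta\sharp\hat l .
\]
Since $H^A\geq E$ on $\Ran(1-E_J(H^A))$, we have $Y_\zeta=\int_0^\infty e^{-tH^A}(H^AY_\zeta-Y_\zeta L)e^{tL}dt$. Therefore $\|Y_\zeta\|\leq C\|Y_{\zeta'}\|+C|B|^{N+1}$. The function $\zeta'$ vanishes at $B=0$ to a higher order than $\zeta$. After $N+1$ iterations we get $Y_\zeta\equiv0$, and then $H^AY_\zeta\equiv0$.

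Definition \ref{D-model} now gives $\tOp^A(\mm)\CC^A_wX_\zeta\equiv\CC^A_wX_{\lambda\sharp\zeta}$. Since $\CC^A_w=([w]^A)^*$, this means by \eqref{F-Moyal} that
\[
\hat\mm\sharp y\sharp\zeta=y\sharp\lambda\sharp\zeta,\qquad y:=\sum_G\hat w(\cdot+G)^*\sharp u_G .
\]
Taking $\zeta=1$ near a given point proves the identity. At $B=0$ all the operators commute with the lattice translations. So, for almost every $k$, the fibre of $\CC^0_w$ is a unitary equivalence between the parts of $\hat H(k)$ and $\hat\mm(k)$ in $J$. It maps $u^{(0)}(k)$ to $y^{(0)}(k)$, which proves the last assertion.
\end{proof}

\subsection{The constraint imposed by a small model}

Let $j^r_k\lambda\in\Co^{M_r}$ be the list of Taylor coefficients of $\lambda$ at the point $k$, of order at most $r$ in $k$ and at most $N$ in $B$. Thus $M_r=\binom{N+D}{D}\binom{r+d}{d}$.

\begin{lemma}\label{L-rel}
If $n^2<\binom{N+D-1}{D-1}$, there are $r$ and a polynomial $\Psi\neq0$ on $\Co^{M_r}$, depending only on $n,N,d$, such that $\Psi(j^r_k\lambda)=0$ on $O$ in the situation of Lemma \ref{L-id}.
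\end{lemma}

\begin{proof}
By continuity it suffices to consider a point $k_1$ where the last assertion of Lemma \ref{L-id} holds. After a constant unitary change of basis, $\hat\mm(k_1)$ is diagonal and $y^{(0)}(k_1)$ is a multiple of the first basis vector. The first component $y_1$ then has a $\sharp$-inverse $y_1^-$ near $k_1$. The formal functions $y':=y\sharp y_1^-$ and $\lambda':=y_1\sharp\lambda\sharp y_1^-$ satisfy $\hat\mm\sharp y'=y'\sharp\lambda'$ and $y'_1=1$.

Give the weight $1$ to $k-k_1$ and the weight $2$ to $B$. The product $\sharp$ respects this grading. As the eigenvalue is simple, the last equations determine the Taylor coefficients of $(y',\lambda')$ by induction on the weight. Those of weight at most $r+2N$ are fixed rational functions of the Taylor coefficients of $\hat\mm$ of order at most $r+2N$.

Now $\lambda=y_1^-\sharp\lambda'\sharp y_1$. Changing $y_1^{(N)}$ multiplies $y_1$ by a factor $1+f$ with $f$ of degree $N$ in $B$. Such a factor is central, so $\lambda$ does not depend on $y_1^{(N)}$. Hence the $M_r$ components of $j^r_{k_1}\lambda$ are fixed rational functions of at most
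\[
\Big[n^2+\binom{N+D-1}{D}\Big]\binom{r+2N+d}{d}
\]
variables. The first factor is less than $\binom{N+D}{D}$ by hypothesis. For large $r$ there are fewer than $M_r$ variables, and the rational functions are algebraically dependent.
\end{proof}

\subsection{The freedom provided by the potential}

For $G\in\R^d$ put $a_G(k):=|k+G|^2-|k|^2$ and
\[
L_Gf:=|k+G|^2\sharp f-f\sharp|k|^2=a_G(k)f+iB(2k+G,\nabla f).
\]
This operator is invertible on formal functions wherever $a_G\neq0$. Fix $k_0$ with $|k_0|=1$, and let $m:=d+D$. For $\mathbf g=(g_0,\dots,g_m)\in(\R^d)^{m+1}$ with $\sum_lg_l=0$, define
\[
\mathcal F(\mathbf g):=\sum_\pi L^{-1}_{G^\pi_m}\cdots L^{-1}_{G^\pi_1}1,\qquad G^\pi_l:=g_{\pi(0)}+\dots+g_{\pi(l-1)},
\]
where $\pi$ runs over the permutations of $\{0,\dots,m\}$. The vector $j^r_{k_0}\mathcal F(\mathbf g)$ is a rational function of $\mathbf g$.

\begin{lemma}\label{L-span}
For every $r$, the vectors $j^r_{k_0}\mathcal F(\mathbf g)$ span $\Co^{M_r}$.
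\end{lemma}

\begin{proof}
Otherwise there is a polynomial $\mathfrak p\neq0$ such that $\mathfrak p(\partial_k,\partial_B)\mathcal F(\mathbf g)$ vanishes at $(k_0,0)$ whenever it is defined. Let $\mathfrak p_*$ be its part of highest weight, the two groups of variables having weights $1$ and $2$. We show that $\mathfrak p_*=0$ by examining the strongest singularity of $\mathcal F$. In this proof the power series in $B$ are not truncated.

\emph{Step 1: isolating one permutation.} We use $G_l:=g_0+\dots+g_{l-1}$, $1\leq l\leq m$, as independent variables. The sphere $\Sigma:=\{G:a_G(k_0)=0\}$ contains $0$. The sum of the $g_l$ over an index set which is not an initial segment equals $\sum_l\eta_lG_l$, with $\eta_l\in\{0,\pm1\}$ and $\eta_{l_0}=-1$ for some $l_0$. If $G_{l_0}\in\Sigma\setminus\{0\}$ and the other $G_l$ vanish, this sum is not in $\Sigma$, because $a_{-G}(k_0)=2|G|^2$ for $G\in\Sigma$. As $\Sigma^m$ is a connected analytic manifold, none of these sums is in $\Sigma$ for a dense set of $(G_l)\in\Sigma^m$.

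Take such a point and real numbers $\sigma_l\neq0$. Substitute
\[
G_l(\tau)=G_l+\tfrac12\tau\sigma_l(G_l+k_0),\qquad k=k_0+\tau\kappa,\qquad B=\tau^2\beta .
\]
On power series in $(\kappa,\beta)$ we have, coefficientwise as $\tau\to0$,
\[
\tau^{-1}L_{G_l(\tau)}\to\sigma_l+\mathcal Y_{G_l},\qquad\mathcal Y_G:=2G\cdot\kappa+i\beta(2k_0+G,\nabla_\kappa).
\]
The other inverses occurring in $\mathcal F$ stay bounded. Each term with $\pi\neq\mathrm{id}$ contains at least one of them, so it disappears in the limit of $\tau^m\mathcal F$. Since $\partial_k=\tau^{-1}\partial_\kappa$ and $\partial_B=\tau^{-2}\partial_\beta$, we obtain
\[
\mathfrak p_*(\partial_\kappa,\partial_\beta)\,(\sigma_m+\mathcal Y_{G_m})^{-1}\cdots(\sigma_1+\mathcal Y_{G_1})^{-1}1\,\big|_{\kappa=0,\,\beta=0}=0 .
\]
Each $\mathcal Y_G$ raises the weight by one. So the left-hand side is a polynomial in the $\sigma_l^{-1}$, and all its coefficients vanish. It follows that
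\begin{equation}\label{F-flow}
\mathfrak p_*(\partial_\kappa,\partial_\beta)\,e^{t_m\mathcal Y_{G_m}}\cdots e^{t_1\mathcal Y_{G_1}}1\,\big|_{\kappa=0,\,\beta=0}=0
\end{equation}
for all $t\in\R^m$ and, by continuity, for all $(G_l)\in\Sigma^m$.

\emph{Step 2: an accessibility argument.} For $(x,S)\in\R^d\times\bigwedge^2\R^d\cong\R^m$ consider the function $\exp(x\cdot\kappa+i\beta(S))$, where $\beta(v\wedge x):=\beta(v,x)$. The operator $e^{t\mathcal Y_G}$ acts on these functions by moving $(x,S)$ along the flow of the vector field
\[
\mathcal X_G(x,S):=\big(2G,\ (2k_0+G)\wedge x\big).
\]
So \eqref{F-flow} says that $\mathfrak p_*(x,iS)=0$ at every point reached from the origin by $m$ such flows with $G\in\Sigma$.

The differences $\mathcal X_G-\mathcal X_0$, $G\in\Sigma$, span all the vector fields $\mathcal Z_v:=(2v,v\wedge x)$, $v\in\R^d$, and $[\mathcal Z_v,\mathcal Z_{v'}]=(0,-4\,v\wedge v')$. Thus the $\mathcal X_G$ and their brackets span $\R^m$ at every point. They cannot all be tangent to a submanifold of dimension less than $m$. We conclude by Krener's argument \cite{Kr}. If the points reached by $j<m$ flows contain a submanifold of dimension $j$, some $\mathcal X_G$ is not tangent to it at some point, and its flow sweeps out a submanifold of dimension $j+1$. Hence the points reached by $m$ flows contain an open set, and $\mathfrak p_*=0$. This is a contradiction.
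\end{proof}

\begin{lemma}\label{L-dense}
For every polynomial $\Psi\neq0$ on $\Co^{M_r}$ there is an open dense set of real $V\in C^\infty(\R^d/\Gamma)$ for which $\Psi(j^r_k\lambda[V])$ does not vanish identically near $k=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-span}, the determinant of $M_r$ vectors $j^r_{k_0}\mathcal F(\mathbf g_j)$ is a non-zero rational function of $\mathbf g_1,\dots,\mathbf g_{M_r}$. A non-zero polynomial cannot vanish on a lattice of full rank. So we can choose the entries $g_{jl}$ distinct and in $\Gamma_*$, with this determinant non-zero. We can also require that no non-empty sum of at most $m+1$ of the $g_{jl}$, repetitions allowed, vanishes, except the sums $g_{j0}+\dots+g_{jm}$. Indeed, this only excludes finitely many proper linear subspaces.

For $|k|\leq2$ and $G\in\Gamma_*\setminus\{0\}$ we have $a_G(k)\geq|G|(|G|-4)>0$. So for small complex $V$, the solution $\lambda[V]$ is holomorphic in $V$ and analytic on the whole ball $|k|<2$. Equation \eqref{F-formal} reads
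\[
\lambda-|k|^2=\sum_gV_gu_{-g},\qquad L_Gu_G=-\sum_gV_gu_{G-g}+u_G\sharp(\lambda-|k|^2)\quad(G\neq0).
\]
Take $V=t\sum_jz_j\sum_le^{ig_{jl}\cdot x}$ and iterate. The terms of order $t^l$ in $\lambda$ come from vanishing sums of $l$ frequencies. By our choice of the $g_{jl}$,
\[
\lambda[V]=|k|^2+(-1)^mt^{m+1}\sum_jz_j^{m+1}\mathcal F(\mathbf g_j)+O(t^{m+2}).
\]
For small $t\neq0$, the map $z\mapsto j^r_{k_0}\lambda[V]$ therefore has an invertible differential at $z=(1,\dots,1)$, and its image contains an open set. So $V\mapsto\Psi(j^r_{k_0}\lambda[V])$ is a non-zero holomorphic function on a small ball of complex trigonometric polynomials of fixed degree. It is then non-zero at some real $V_*$ in this ball.

By analyticity in $k$, some derivative $\partial_k^a\big[\Psi(j^r_k\lambda[V])\big]_{k=0}$ is non-zero at $V=V_*$. As a function of the real potential $V\in C^\infty(\R^d/\Gamma)$, this derivative is continuous, and it is analytic on every line. It is therefore non-zero on an open dense set.
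\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T-lower}]
For each pair $(n,N)$ with $n^2<\binom{N+D-1}{D-1}$, take the polynomial $\Psi$ of Lemma \ref{L-rel} and the corresponding open dense set of Lemma \ref{L-dense}. By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. For $V$ in it, Lemmas \ref{L-id} and \ref{L-rel} exclude a model of order $N$ with $n$ orbitals below any $E>\inf\sigma(H^0)$.
\end{proof}

\appendix
\section{Facts from the magnetic pseudo-differential calculus}\label{A-calc}

We assume Hypothesis \ref{H-h}. All the constants below are uniform for $dA=\epsilon b$, with $\epsilon\in[0,1]$ and $b$ in a bounded subset of $\FF$.
\begin{enumerate}
\item For $F\in S^0$, the norm of $\Op_A(F)$ on $L^2(\R^d)$ is bounded by a continuous seminorm of $F$ \cite{IMP1}.
\item $\Op_A(h)$ is essentially self-adjoint on $\Sch(\R^d)$. It is bounded from below, by the magnetic G\aa rding inequality \cite{IMP1}.
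\item For $F\in S^p$ and $G\in S^{-p}$ there is $F\circ G\in S^0$ with $\Op_0(F)\Op_0(G)=\Op_0(F\circ G)$. The norm of $\Op_A(F)\Op_A(G)-\Op_A(F\circ G)$ is at most $\epsilon$ times a product of continuous seminorms of $F$ and $G$. See \cite[Proposition 3.5]{CIP} and \cite[Section 3.3]{CHP1}.
\item For $z\notin\sigma(H^0)$ we have $(H^0-z)^{-1}=\Op_0(r_z)$, with $r_z\in S^{-p}$ depending continuously on $z$. For $z$ in a bounded set, each seminorm of $r_z$ is bounded by a constant times a power of $\dist(z,\sigma(H^0))^{-1}$. This is the usual consequence of the Beals criterion, see \cite[Section 6]{IMP2} and \cite[Chapter 8]{DS}.
\item Each $f\in C_c^\infty(\R)$ has an extension $\tilde f\in C_c^\infty(\Co)$ with $|\bar\partial\tilde f(z)|\leq C_L|\operatorname{Im}z|^L$ for all $L$. For every self-adjoint $H$ one has \cite{HS,DS}
\begin{equation}\label{F-HS}
f(H)=\frac1\pi\int_{\Co}\bar\partial\tilde f(z)\,(H-z)^{-1}\,d\operatorname{Re}z\,d\operatorname{Im}z .
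\end{equation}
\end{enumerate}
Apply the last two facts to $(\lambda+i)^jf(\lambda)$ and compose with $(H^0+i)^{-j}$. This shows that the symbol of $f(H^0)$ belongs to every $S^m$. Its kernel is therefore smooth, and decays rapidly off the diagonal with all its derivatives.

\end{document}
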